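\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CcI}{C_c^\infty}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\HS}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bY}{\mathbf{Y}}
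\newcommand{\bD}{\mathbf{D}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\PVinv}{(P_V)^{-1}_{\mathrm{Fey}}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{Id}
\renewcommand{\Im}{\operatorname{Im}}

\title[Feynman propagator for arbitrary time dependence]{The Klein--Gordon equation without asymptotics at timelike infinity: the Feynman propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the Feynman propagator for the Klein--Gordon equation on spacetimes about which nothing is assumed at timelike infinity. The only hypothesis is that null geodesics escape through cones in which the metric tends to the Minkowski metric and the potential tends to zero. Long-range terms and gravitational radiation are allowed in these cones, and outside them the metric and the potential may depend on time in any way.

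For every self-adjoint realization and almost every mass, the $i\eps$ prescription converges to an exact inverse that satisfies the microlocal Hadamard condition. Examples show that exceptional masses occur and that the escape hypothesis cannot be omitted. The proof replaces Fredholm theory by a maximal inequality in the mass, combined with a high frequency parametrix that is valid for all proper times.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a Lorentzian manifold and $V$ a smooth real potential. This paper concerns the Feynman propagator of the Klein--Gordon operator
\[
  P_V \coloneqq \square_g - m^2 - V
\]
when $g$ and $V$ do not settle down at large times.

For the free operator $P_0 = -\partial_t^2+\sum_j\partial_{z_j}^2-m^2$ on Minkowski space, the propagator has three descriptions. It is the limit of $(P_0-i\eps)^{-1}$ as $\eps\downarrow0$.\footnote{The sign is chosen so that singularities move forward along the Hamiltonian flow, as in \cite{BDGR}. The other sign gives the adjoint operator, and the literature is divided on which of the two to call the Feynman propagator.} It is the inverse whose solutions have one sign of frequency in the far future and the other sign in the far past. Finally, up to a smooth kernel, it is the inverse that moves singularities forward along the Hamiltonian flow. The last property is the microlocal Hadamard condition, on which renormalization in curved spacetime rests.

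Baskin, Doll and Gell-Redman \cite{BDGR} constructed an inverse with the second and third properties when $V$ converges to static potentials as $t\to\pm\infty$. Their construction starts from a model for the operator at timelike infinity, where massive waves end up and where the boundary condition is imposed. A potential that keeps changing, such as that of several bodies in bounded chaotic motion, has no such model. Positive frequency has no evident meaning near the bodies, and even periodic time dependence can produce exponentially growing waves \cite{CPR}. The first description still makes sense, and Derezi\'nski and Siemssen \cite[Sect.~1.5]{DS3} suggested taking it as the definition when asymptotic stationarity and stability fail. We show that this definition produces a propagator with the correct singularities for almost every mass, whatever happens at timelike infinity.

Our main result is Theorem~\ref{thm:hadamard}, which determines the wavefront set of the inverse constructed in Theorem~\ref{thm:existence}. Here is a special case. On Minkowski space $\RR^{n+1}$, let $V=V(t,z)$ be smooth, real and bounded, so that $P_V$ is essentially self-adjoint on $\CcI(\RR^{n+1})$. Suppose that for some $\theta\in(0,1)$ and $\delta>0$,
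\begin{equation}\label{eq:simple}
  |V|\lesssim\ang{t,z}^{-\delta},\qquad
  |\partial_{t,z}^\alpha V|\lesssim_\alpha\ang{t,z}^{-1-\delta}\quad(|\alpha|\ge1)
\end{equation}
in the neighborhood $\theta|t|<|z|<\theta^{-1}|t|$ of the light cone.

\begin{theorem}\label{thm:main}
For almost every $m>0$, the limit
\[
  \PVinv \coloneqq \lim_{\eps\downarrow0}\,(P_V-i\eps)^{-1}
\]
exists in the sense of distribution kernels. It extends to a continuous map from $\cE'(\RR^{n+1})$ to $\mathcal{D}'(\RR^{n+1})$, and for all $f\in\cE'(\RR^{n+1})$,
\begin{gather*}
  P_V\PVinv f=\PVinv P_Vf=f,\\
  \WF(\PVinv f)\subset\WF(f)\cup\bigcup_{s\ge0}\Phi_s(\WF(f)\cap\cN).
\end{gather*}
Here $\cN$ is the set of nonzero null covectors and $\Phi_s$ is the Hamiltonian flow.
\end{theorem}

The theorem applies to every bounded smooth real potential supported in $|z|\le\theta|t|$. It also applies to finite sums $\sum_jV_j(z-\gamma_j(t))$, where the $V_j$ are symbols of any negative order and the $\gamma_j$ are arbitrary trajectories with $\dot\gamma_j\in C_b^\infty$ and $\sup|\dot\gamma_j|<1$. There is no assumption on bound states, thresholds, positivity of the energy, or growth of solutions.

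Theorem~\ref{thm:hadamard} goes further. It allows \textbf{arbitrary time-dependent metrics} and arbitrary topology away from the cones through which light rays escape, and it allows \textbf{long-range and radiative metrics} inside those cones. It includes \textbf{first order perturbations}. When some rays do not escape, it shows that any additional singularity of the propagator involves only those rays. Theorem~\ref{thm:sources} shows that the usual frequency condition holds in every direction in which the coefficients are decaying symbols.

The restriction to almost every mass is necessary. Any given $m$ is exceptional for some potential with bounded derivatives and compact spatial support (Proposition~\ref{prop:eigenvalue}). On the other hand, the Hadamard condition holds at \emph{every} mass at which the limit is attained at a power rate (Proposition~\ref{prop:rate}). For spatially localized potentials this includes every mass at which local energy decay holds (Corollary~\ref{cor:led}).

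The proof uses the proper time evolution $e^{-isP_V}$, which is unitary on $L^2(M)$ no matter how badly the Cauchy problem behaves. A wave of frequency $1/h$ follows a light ray into an asymptotically flat cone. We show that it stays there forever, apart from a leak that is $O(h^\infty)$ and integrable in $s$. The leak enters a region about which we know nothing. It may be reflected in time there, return, and be amplified by resonance. However, a weak type inequality for the resolvent shows that amplification by a factor $\Lambda$ can occur only on a set of masses of measure $O(1/\Lambda)$. Summing over frequencies, we find that for almost every mass the returning wave is smooth.

\subsection{Related work}

Duistermaat and H\"ormander \cite{DH} constructed the Feynman parametrix, which is unique modulo smooth kernels, and Radzikowski \cite{Rad} connected its wavefront set with the Hadamard condition. Global Feynman inverses were obtained by Gell-Redman, Haber and Vasy \cite{GHV} in the massless case, and by G\'erard and Wrochna \cite{GW1,GW2} and Vasy \cite{Vasy} for massive fields and perturbations that decay in all spacetime directions. Taira \cite{Taira} identified the inverse of G\'erard and Wrochna with a boundary value of the resolvent. Molodyk and Vasy \cite{MV} treated radiative spacetimes; see \cite{Mol} for scattering theory. Static and asymptotically stationary backgrounds were studied by Derezi\'nski and Siemssen \cite{DS1,DS3}, in \cite{BDGR}, and, for compact Cauchy surfaces, by Amar \cite{Amar}. Derezi\'nski and Ga{\ss} \cite{DG} compare the various definitions in many examples. The wavefront set of the resolvent away from the real axis is studied in \cite{DW,WZ}.

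Each of these global constructions prescribes the behavior of the operator at timelike infinity. In return they apply at a given mass, and many of them give Fredholm mapping properties in weighted spaces, which we do not obtain. To our knowledge, Theorem~\ref{thm:hadamard} is the first result that gives the Hadamard condition for the $i\eps$ prescription without such asymptotics.

Several of our tools are classical. The existence of boundary values of the resolvent between Hilbert--Schmidt operators is due to Birman and Entina \cite{BE}, and Theorem~\ref{thm:existence} is a direct application of it. Weak type bounds for these boundary values underlie the fractional moment method for random operators \cite{AENSS}. The estimate in Lemma~\ref{lem:velocity} is of a kind familiar from time-dependent scattering theory \cite{Graf,DeGe}, and our use of an outgoing parametrix is in the spirit of Isozaki and Kitada \cite{IK}. The form of the wavefront bound in the presence of trapping is modeled on that of Dyatlov and Guillarmou \cite{DyGu} for open hyperbolic flows. What is new is the use of the weak type bound to obtain microlocal information, together with a parametrix accurate enough for this purpose.

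\subsection*{Outline of the paper}
Section~\ref{sec:geometry} states the geometric hypotheses. Section~\ref{sec:construction} contains the maximal inequality and the construction of the inverse. In Section~\ref{sec:localizers} we control high frequency waves for all proper times, and in Section~\ref{sec:hadamard} we deduce the Hadamard condition. Section~\ref{sec:sources} treats the frequency condition at infinity. Section~\ref{sec:exceptional} contains the results for individual masses and the counterexamples.

\section{Geometry of the Hamiltonian flow}\label{sec:geometry}

Throughout, $(M,g)$ is a smooth Lorentzian manifold of dimension $d=n+1\ge2$ and signature $(+,-,\dots,-)$. We make no assumption on its causal structure. The perturbation $V$ is a differential operator of order at most one with smooth coefficients, symmetric on $\CcI(M)\subset L^2(M,d\mathrm{vol}_g)$. With $D=-i\partial$, we set
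\[
  \square_g\coloneqq|g|^{-1/2}D_\mu|g|^{1/2}g^{\mu\nu}D_\nu,\qquad L\coloneqq\square_g-V,
\]
so that $P_V=L-m^2$. In a chart we identify $L^2(d\mathrm{vol}_g)$ with $L^2(dx)$ by multiplying by $|g|^{1/4}$.

\subsection{Flat cones}

Let $\eta$ be the Minkowski metric on $\RR^d$. Norms and dot products of vectors are Euclidean. For an open cone $\Gamma\subset\RR^d\setminus0$ and $R>0$, let $\Gamma_R=\Gamma\cap\{|x|>R\}$. We write $f\in\cA^\delta$ if $f$ is smooth on $\Gamma_R$ and
\[
  |f|\le C|x|^{-\delta},\qquad|\partial^\alpha f|\le C_\alpha|x|^{-1-\delta}\quad(|\alpha|\ge1).
\]
This class contains the symbols of order $-\delta$, as well as short-range oscillating functions. We may and do assume that $0<\delta<1/2$.

\begin{definition}\label{def:cone}
A \emph{flat cone} is an open subset of $M$ with coordinates identifying it with some $\Gamma_R$, such that $|x|$ is bounded on its intersection with each compact subset of $M$, and such that for some $\delta$ the following hold, with $k\coloneqq g^{-1}-\eta^{-1}$:
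\begin{enumerate}
  \item $|k|\le C|x|^{-\delta}$, and $|\partial^\alpha k|\le C_\alpha|x|^{-1}$ for $|\alpha|\ge1$;
  \item the functions $k^{\mu\nu}\eta_{\nu\beta}x^\beta/|x|$ and $\log|g|$ belong to $\cA^\delta$;
  \item the coefficients of $V$ belong to $\cA^\delta$.
\end{enumerate}
\end{definition}

Conditions (1) and (2) hold, after increasing $R$, if $k\in\cA^\delta$. They are stated in this weaker form in order to admit gravitational waves, whose derivatives decay only like $|x|^{-1}$. Near the future light cone write $x=(t,z)$, $r=|z|$ and $u=t-r$, and suppose that
\[
  k=r^{-1}a(u,z/r)+k',\qquad k'\in\cA^\delta .
\]
Assume that $a$ is bounded with all derivatives, that it is trace-free with respect to $\eta$, that $a\,du=0$, and that $\partial_u(a\,dr)$ is $O(\ang u^{-\delta})$ with all derivatives. This is the leading order form of a Bondi--Sachs metric. Since $\eta x=t\,du+u\,dr$, the contribution of $a$ to $k\eta x/|x|$ is $u\,r^{-1}|x|^{-1}a\,dr$, which lies in $\cA^\delta$. The trace condition gives $\log|g|\in\cA^\delta$. Hence (1) and (2) hold. The transverse part of $a$ need not converge as $u\to\pm\infty$, so the source may radiate forever.

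\subsection{Escaping rays}

Let $\Phi_s$ be the Hamiltonian flow of $\frac12g^{-1}(\xi,\xi)$ on $T^*M$, and let $\cN$ be the set of nonzero null covectors.

\begin{definition}
A point $q\in\cN$ \emph{escapes forward} if $\Phi_s(q)$ is defined for all $s\ge0$, its base point $x(s)$ lies in a flat cone $\Gamma_R$ for large $s$, and $\dot x(s)$ converges to a vector $v_0\in\Gamma$. It \emph{escapes backward} if $-q$ escapes forward. We call $L$ \emph{non-trapping} if every point of $\cN$ escapes forward, and hence also backward.
\end{definition}

No uniformity in $q$ is required. When $M=\RR^d$ and $k$ and the coefficients of $V$ lie in $\cA^\delta$ outside a ball, this is the usual condition that null geodesics leave every compact set. Indeed, the Euclidean curvature of a geodesic and the logarithmic derivative of $|\dot x|$ with respect to arclength are then $O(|x|^{-1-\delta})$. So $|x|^2$ is eventually uniformly convex in arclength, both quantities are integrable, and $\dot x$ has a nonzero limit. In particular the metrics of \cite{BDGR} are covered. Only cones around the null directions are used, so the potentials of \cite[Theorem~1.1]{BDGR} are covered as well.

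We set
\begin{align*}
  \cC&\coloneqq\{(q,q)\colon q\in T^*M\setminus0\}\cup\{(\Phi_s(q),q)\colon q\in\cN,\ s>0\},\\
  \cT_+&\coloneqq0_M\cup\{q\in\cN\colon q\text{ does not escape forward}\},\\
  \cT_-&\coloneqq0_M\cup\{q\in\cN\colon q\text{ does not escape backward}\},
\end{align*}
where $0_M$ is the zero section. For an operator $G\colon\CcI(M)\to\mathcal{D}'(M)$ with kernel $K$, let
\[
  \WF'(G)\coloneqq\{((x,\xi),(x',\xi'))\colon(x,x',\xi,-\xi')\in\WF(K)\}.
\]
The \emph{microlocal Hadamard condition} is the equality $\WF'(G)=\cC$.

\section{Construction of the Feynman propagator}\label{sec:construction}

From now on we fix a self-adjoint extension of $L|_{\CcI(M)}$, which we again denote by $L$, and write $R(\sigma)=(L-\sigma)^{-1}$. An extension exists whenever $V$ is a real function, because $L$ then commutes with complex conjugation. It is unique for bounded $V$ and the metrics considered in \cite{Vasy,NT,JMS}, but uniqueness can fail even on complete globally hyperbolic spacetimes \cite{Kam}. Our results hold for every extension.

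For Hilbert--Schmidt operators $A$ defined on $L^2(M)$ and $B$ with values in $L^2(M)$, set
\[
  \cM(A,B)(\lambda)\coloneqq\sup_{0<\eps\le1}\HS{AR(\lambda+i\eps)B}.
\]
The following lemma is known (cf.\ \cite{BE,AENSS}). We include its reduction to the scalar case.

\begin{lemma}\label{lem:maximal}
Let $I\subset\RR$ be a bounded interval and $0<\nu<1$. Then
\[
  \int_I\cM(A,B)^\nu\,d\lambda\le C_{\nu,I}\HS{A}^\nu\HS{B}^\nu .
\]
Moreover, for almost every $\lambda$, the operator $AR(\lambda+i\eps)B$ converges in Hilbert--Schmidt norm as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
The Cauchy transform of a finite complex measure has boundary values almost everywhere, and its vertical maximal function lies in weak $L^1$, with a bound proportional to the total variation. This follows from the weak type inequalities for the Hardy--Littlewood maximal function and the maximal Hilbert transform \cite[Chaps.~I--II]{Stein}. By the spectral theorem,
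\begin{equation}\label{eq:scalar}
  \int_I\sup_{0<\eps\le1}|\ang{R(\lambda+i\eps)f,f'}|^\nu\,d\lambda\le C_{\nu,I}\norm f^\nu\norm{f'}^\nu .
\end{equation}
Suppose first that $A$ and $B$ have finite rank, and let $\gamma,\gamma'$ be independent standard Gaussian vectors in the ranges of $B^*$ and $A$. For $T=AR(\sigma)B$, the random variable $\ang{T\gamma,\gamma'}$ has second moment $\HS T^2$ and fourth moment at most $C\HS T^4$. H\"older's inequality gives
\[
  \HS T^\nu\le C_\nu\,\mathbb{E}\,|\ang{R(\sigma)B\gamma,A^*\gamma'}|^\nu .
\]
Take the supremum over $\eps$, integrate in $\lambda$, and use \eqref{eq:scalar} together with $\mathbb{E}\norm{B\gamma}^\nu\le\HS B^\nu$ and its analogue for $A^*$. This proves the inequality in finite rank, and the general case follows by monotone convergence. The limit exists almost everywhere in finite rank by the scalar result. The maximal inequality extends this to all $A$ and $B$ by approximation.
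\end{proof}

\begin{theorem}\label{thm:existence}
For almost every $\lambda\in\RR$, the kernel of $R(\lambda+i\eps)$ converges in $\mathcal{D}'(M\times M)$ as $\eps\downarrow0$. The limit $G_\lambda$ satisfies
\[
  (L-\lambda)G_\lambda f=G_\lambda(L-\lambda)f=f,\qquad\Im\ang{G_\lambda f,f}\ge0
\]
for all $f\in\CcI(M)$.
\end{theorem}

\begin{proof}
Let $(\chi_j)$ be a countable, locally finite partition of unity by functions with compact support in charts. The operators $A_j=\ang D^{-d}\chi_j$, from $L^2(M)$ to $L^2(\RR^d)$, are Hilbert--Schmidt. By Lemma~\ref{lem:maximal}, all the operators $A_jR(\lambda+i\eps)A_l^*$ converge for $\lambda$ outside one null set. This gives convergence of the kernels, and the remaining statements pass to the limit from the resolvent.
\end{proof}

We define $\PVinv\coloneqq G_{m^2}$. No geometry has been used so far, and without geometric hypotheses this inverse can violate the Hadamard condition for almost every mass; see Proposition~\ref{prop:cylinder}.

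\section{Localizers in a flat cone}\label{sec:localizers}

In this section we work in a flat cone $\Gamma_R$, near a fixed velocity $v_0\in\Gamma$. We construct approximate solutions of $(\partial_s+\frac ihH)\psi=0$, where $H=h^2L/2$ and $0<h\le1$, that are supported near $x=sv_0$ for all large $s$. The signature of $\eta$ plays no role.

We use the semiclassical Weyl quantization $\Op_h$ and the classes $S_\gamma$ of symbols with $|\partial^\alpha a|\le C_\alpha h^{-\gamma|\alpha|}$; see \cite[Chap.~4]{Zw}. For operators, $O(\cdot)$ refers to the norm on $L^2$.

\subsection{The truncated evolution}

Define symbols and the corresponding operators by
\[
  v=\eta^{-1}\xi,\quad y=x/s,\quad Y=y-v,\qquad\bv=\eta^{-1}hD,\quad\bY=y-\bv .
\]
On $L^2(dx)$ we have $L=D_\mu g^{\mu\nu}D_\nu+b^\mu D_\mu+D_\mu b^\mu+c$ with real $b,c\in\cA^\delta$. Here we used the hypothesis on $\log|g|$. After lowering the indices of $k$ and $b$ with $\eta$,
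\[
  H=H_0+\tfrac12\big(\bv\cdot k\bv+h\,b\cdot\bv+h\,\bv\cdot b+h^2c\big),\qquad H_0=\tfrac12h^2\eta^{\mu\nu}D_\mu D_\nu .
\]

Let $0<\kappa<|v_0|/12$ be so small that $\overline B(v_0,6\kappa)\subset\Gamma$. Choose $\chi_0,\chi_1\in\CcI(\RR^d;[0,1])$ such that
\begin{align*}
  \chi_0&=1\text{ near }\overline B(v_0,3\kappa),&\supp\chi_0&\subset B(v_0,4\kappa),\\
  \chi_1&=1\text{ near }\overline B(v_0,5\kappa),&\supp\chi_1&\subset B(v_0,6\kappa).
\end{align*}
Let $k_s,b_s,c_s$ be the products of $k,b,c$ with $\chi_1(x/s)$. For $s\ge s_1$, where $s_1=s_1(\kappa)\ge1$ is large, these are smooth functions on $\RR^d$ supported in $\Gamma_R$. By Definition~\ref{def:cone}, for $|\alpha|\ge1$,
\begin{equation}\label{eq:coefficients}
\begin{gathered}
  |k_s|+|b_s|+|c_s|\le Cs^{-\delta},\qquad|\partial^\alpha k_s|\le C_\alpha s^{-1},\\
  |\partial^\alpha(k_sy)|+|(\partial^\alpha k_s)y|+|\partial^\alpha b_s|+|\partial^\alpha c_s|\le C_\alpha s^{-1-\delta}.
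\end{gathered}
\end{equation}
A derivative of the cutoff contributes $O_\kappa(s^{-1-\delta})$ to $\partial k_s$. Increasing $s_1$, we therefore have
\begin{equation}\label{eq:C0}
  |\partial k_s|\le C_0s^{-1}\quad\text{with $C_0$ independent of $\kappa$.}
\end{equation}

Let $\cW_s$ be the operator obtained from $H-H_0$ by replacing $k,b,c$ with $k_s,b_s,c_s$, and set
\[
  X=\chi_1(\bv),\qquad W_s=X\cW_sX,\qquad J_s=\chi_0(y)\chi_0(\bv).
\]
The operator $W_s$ is bounded and self-adjoint, maps $L^2$ into Schwartz space, and depends smoothly on $s$. Given $s_0\ge s_1$, the equation
\[
  \partial_sU+\tfrac ih(H_0+W_s)U=0,\qquad U(s_0)=\id,
\]
therefore defines unitary operators $U(s)$ on $L^2(\RR^d)$ that preserve Schwartz space. We write
\[
  \bD A=\partial_sA+\tfrac ih[H_0+W_s,A]
\]
for the Heisenberg derivative.

The localizer $J_s$ maps into $\CcI(\Gamma_R)\subset\CcI(M)$. It satisfies $J_sX=J_s$ and $HJ_s=(H_0+\cW_s)J_s$. Hence
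\begin{equation}\label{eq:error}
\begin{gathered}
  \big(\partial_s+\tfrac ihH\big)J_sU(s)=E_sU(s),\\
  E_s\coloneqq\partial_sJ_s+\tfrac ih[H_0,J_s]+\tfrac ih[\cW_s,J_s]X .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:leak}
For $\kappa$ sufficiently small there is $\rho_0>0$ such that the following holds for all sufficiently large $s_0$. Let
\[
  \Omega_{s_0}=\{(x,\xi)\colon|x/s_0-v|<\rho_0,\ |v-v_0|<\kappa/2\},
\]
and let $Z$ be the quantization of a symbol in $\CcI(\Omega_{s_0})$. Then $J_{s_0}Z=Z+O(h^\infty)$, and for every $N$,
\[
  \norm{E_sU(s)Z}\le C_Nh^Ns^{-1-\delta/2},\qquad s\ge s_0,\quad0<h\le1 .
\]
\end{proposition}

The decay in $s$ and the decay in $h$ are proved separately.

\subsection{Propagation estimates}

The first estimate says that position and velocity become aligned. The force exerted by a radiative metric is only $O(1/s)$, which is not integrable, but its leading part is quadratic in $Y$.

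\begin{lemma}\label{lem:velocity}
If $\kappa$ is sufficiently small and $Z$ is the quantization of a symbol in $\CcI(\RR^{2d})$, then
\[
  \norm{\bY U(s)Z}\le Cs^{-\delta},\qquad\norm{E_sU(s)Z}\le Cs^{-1-\delta}
\]
for $s\ge s_0$, uniformly in $h$.
\end{lemma}

\begin{proof}
We have $\partial_s\bY+\frac ih[H_0,\bY]=-\bY/s$, and $\frac ih[W_s,y]=O(s^{-1-\delta})$ by \eqref{eq:coefficients}. Commuting $W_s$ with $hD_j$ differentiates the coefficients. Substituting $\bv=y-\bY$ and using \eqref{eq:coefficients} and the symmetry of $k_s$, we find
\begin{align*}
  -\tfrac ih[W_s,hD_j]&=\tfrac12X\,\bv\cdot(\partial_jk_s)\bv\,X+O(s^{-1-\delta})\\
  &=\tfrac12X\,\bY\cdot(\partial_jk_s)\bY X+O(s^{-1-\delta}).
\end{align*}
In the left factor write $\bY=(y-v_0)-(\bv-v_0)$. The first term is at most $6\kappa$ on $\supp k_s$, and each component of $X(\bv-v_0)$ has norm at most $6\kappa$. In the right factor use $\bY X=X\bY+O(s^{-1})$. By \eqref{eq:C0}, for Schwartz functions $\psi$,
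\[
  \norm{(\bD\bY+\bY/s)\psi}\le C_1\kappa s^{-1}\norm{\bY\psi}+Cs^{-1-\delta}\norm\psi ,
\]
with $C_1$ independent of $\kappa$. Fix $\kappa$ with $C_1\kappa\le1/2$. For $\psi=U(s)Zf$ we obtain
\[
  \frac d{ds}\norm{\bY\psi}^2\le-s^{-1}\norm{\bY\psi}^2+Cs^{-1-\delta}\norm f\,\norm{\bY\psi}.
\]
Thus $s^{1/2}\norm{\bY\psi}$ grows at a rate of at most $Cs^{-1/2-\delta}\norm f$. Since $\bY Z=O(1)$ at $s=s_0$ and $\delta<1/2$, the first bound follows.

For the second bound it suffices to show that
\begin{equation}\label{eq:EY}
  \norm{E_s\psi}\le Cs^{-1}\norm{\bY\psi}+Cs^{-1-\delta}\norm\psi .
\end{equation}
Direct computation gives
\begin{gather*}
  \partial_sJ_s+\tfrac ih[H_0,J_s]=-s^{-1}\nabla\chi_0(y)\cdot\chi_0(\bv)\bY+O(s^{-2}),\\
  \tfrac ih[\cW_s,\chi_0(y)]\chi_0(\bv)=O(s^{-1-\delta}).
\end{gather*}
It remains to estimate $h^{-1}[\cW_s,\chi_0(\bv)]X$. For a function $f$, Schur's test shows that $h^{-1}[f,\chi_0(\bv)]$ and $h^{-1}\bv[f,\chi_0(\bv)]$ have norm at most $C\sup|\nabla f|$. Hence $b_s$ and $c_s$ contribute $O(s^{-1-\delta})$. For the second order term we write
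\[
  [k_s,\chi_0(\bv)]\,\bv=[k_sy,\chi_0(\bv)]-k_s[y,\chi_0(\bv)]-[k_s,\chi_0(\bv)]\,\bY .
\]
After multiplication by $h^{-1}\bv$ on the left, the first two terms are $O(s^{-1-\delta})$ and the third is $O(s^{-1})\bY$. Commuting $\bY$ through $X$ gives \eqref{eq:EY}.
\end{proof}

We keep this value of $\kappa$. The second estimate confines the wave for times that are polynomial in $1/h$. It uses a neighborhood of $\{Y=0\}$ that shrinks until its width is a small power of $h$. We stop there because oscillating coefficients change $v$ in steps of size $h$.

\begin{lemma}\label{lem:polynomial}
There is $\rho_0\in(0,\kappa/4]$ such that, for all large $s_0$, all $Z$ as in Proposition~\ref{prop:leak} and every $K>0$,
\[
  \sup_{s_0\le s\le h^{-K}}\norm{E_sU(s)Z}=O(h^\infty).
\]
\end{lemma}

\begin{proof}
Let $w_s$ be the Weyl symbol of $W_s$. By \eqref{eq:coefficients}, $w_s\in s^{-\delta}S_0$ and $\partial_xw_s\in s^{-1}S_0$ uniformly for $s\ge s_1$, and
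\[
  \partial_xw_s=\tfrac12\chi_1(v)^2\,v\cdot(\partial_xk_s)v+O(h/s).
\]
Let a dot denote the total derivative along the flow of $\frac12\eta^{-1}(\xi,\xi)+w_s$. Substituting $v=y-Y$ as before, we get
\begin{equation}\label{eq:flow}
  |\dot v|+|\dot Y+Y/s|\le C_2s^{-1}\big(|Y|^2+s^{-\delta}+h\big),
\end{equation}
with $C_2$ independent of $s_0$. Choose $\rho_0\le\kappa/4$ such that $20C_2\rho_0\le1$ and $20C_2\rho_0^2\le\delta\kappa$, and let $s_0\ge s_1$ satisfy $s_0^{-\delta}\le\rho_0^2$. With $\gamma=1/8$, set
\[
  \rho(s)=\rho_0(s/s_0)^{-\delta/2}+h^\gamma,\qquad\mu(s)=5C_2\int_{s_0}^s\rho(s')^2\,\frac{ds'}{s'} .
\]
Then $s^{-\delta}+h\le\rho^2$ and $\mu\le10C_2(\rho_0^2/\delta+h^{2\gamma}\log s)$. For the rest of the proof, $s_0\le s\le h^{-K}$ and $h$ is so small that $\rho\le2\rho_0$ and $\mu\le\kappa$.

Define
\[
  F_1=|Y|/\rho,\qquad F_2=2\big(|v-v_0|-\mu\big)/\kappa .
\]
Where $F_1\le2$, the right side of \eqref{eq:flow} is at most $5C_2\rho^2/s$. Hence $\dot F_2\le0$ where $F_1\le2$ and $F_2\ge1$. Where $1\le F_1\le2$, the logarithmic derivative of $|Y|$ is at most
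\[
  -(1-5C_2\rho)/s\le-1/(2s)\le\dot\rho/\rho ,
\]
so $\dot F_1\le0$ there.

Choose smooth nonincreasing functions $\varphi_0,\varphi_1,\dots$ that equal $1$ near $(-\infty,1]$ and vanish on $[2,\infty)$, with $\varphi_j=1$ near $\supp\varphi_{j+1}$. Put
\[
  a_j=1-\varphi_j(F_1)\varphi_j(F_2),\qquad A_j=\Op_h(a_j).
\]
Then $a_j\ge0$, $\dot a_j\le0$, and $a_{j+1}=1$ on $\supp a_j$. Since $\rho\ge h^\gamma$, we have uniformly in $s$
\[
  a_j\in S_\gamma,\qquad\partial_xa_j,\ \dot a_j\in s^{-1}h^{-\gamma}S_\gamma .
\]

The commutator with $H_0$ is given exactly by the Poisson bracket. Every term in the expansion of $[W_s,A_j]$ contains an $x$-derivative of $w_s$ or of $a_j$, and thus a factor $s^{-1}$. Because $s\le h^{-K}$, we may attach the same factor to remainders that are $O(h^\infty)$. It follows that
\[
  \bD(A_j^2)\in\Op_h\big(2a_j\dot a_j+s^{-1}h^{1-3\gamma}S_\gamma\big).
\]
The sharp G\aa rding inequality in $S_\gamma$ gains a factor $h^{1-2\gamma}$, so $\bD(A_j^2)\le C_js^{-1}h^{1-3\gamma}$. All terms of the expansion are supported in $\supp a_j$, whence
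\[
  \bD(A_j^2)=A_{j+1}\bD(A_j^2)A_{j+1}+O(h^\infty)\le C_js^{-1}h^{5/8}A_{j+1}^2+O(h^\infty).
\]
At $s=s_0$ we have $F_1,F_2<1$ on $\Omega_{s_0}$, so $A_jZ=O(h^\infty)$. Let $n_j=\sup_s\norm{A_jU(s)Z}^2$. Integrating in $s$ costs a factor $K\log(1/h)$ and gives
\[
  n_j\le C_jh^{1/2}n_{j+1}+O(h^\infty).
\]
Each $n_j$ is $O(1)$, so $n_0=O(h^\infty)$.

On $\supp(1-a_0)$ we have $|Y|\le\kappa$ and $|v-v_0|\le2\kappa$, and hence $|y-v_0|\le3\kappa$. Every term in the symbol expansion of $E_s$ contains a derivative of $\chi_0(y)$ or of $\chi_0(v)$, and so vanishes on this set. Therefore $E_s(1-A_0)=O(h^\infty)$ uniformly in $s$. Since $E_s=O(h^{-1})$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leak}]
The symbol of $J_{s_0}$ equals $1$ on $\Omega_{s_0}$, which gives the first claim. For $s\ge h^{-2N/\delta}$ we have $s^{-1-\delta}\le h^Ns^{-1-\delta/2}$, and Lemma~\ref{lem:velocity} gives the estimate. For smaller $s$ it follows from Lemma~\ref{lem:polynomial} with $K=2N/\delta$.
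\end{proof}

\section{The microlocal Hadamard condition}\label{sec:hadamard}

\begin{theorem}\label{thm:hadamard}
Let $(M,g)$ be any Lorentzian manifold and $L$ any self-adjoint extension of $\square_g-V$. For almost every $\lambda\in\RR$,
\begin{equation}\label{eq:WFbound}
  \WF'(G_\lambda)\subset\cC\cup(\cT_-\times\cT_+).
\end{equation}
If $L$ is non-trapping, then for almost every $\lambda\in\RR$,
\[
  \WF'(G_\lambda)=\cC .
\]
\end{theorem}

We recall \cite[Theorem~6.5.3]{DH}; see also \cite{Rad}. On a globally hyperbolic spacetime, $L-\lambda$ has a parametrix with wavefront relation $\cC$. It maps $H^s_c$ to $H^{s+1}_{\mathrm{loc}}$ for all $s$, and every parametrix with wavefront relation contained in $\cC$ differs from it by a smooth kernel. In the non-trapping, globally hyperbolic case, $G_\lambda$ is therefore an exact inverse in this class and has the same mapping property.

To prove the theorem we test the resolvent at one frequency scale at a time. A \emph{localizer at} $q=(x_0,\xi_0)\in T^*M$ is a family
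\[
  A_h=\varphi(hD)\chi\colon L^2(M)\to L^2(\RR^d),
\]
defined in a chart, where $\chi$ and $\varphi$ are real, smooth, compactly supported, and equal to $1$ near $x_0$ and $\xi_0$ respectively. We allow $\xi_0=0$. Note that $\HS{A_h}=O(h^{-d/2})$.

\begin{proposition}\label{prop:scale}
Suppose that $(q,q')\in T^*M\times T^*M$ does not belong to the right side of \eqref{eq:WFbound}. There are localizers $A_h$ at $q$ and $B_h$ at $q'$, and $\nu\in(0,1)$, such that for every bounded interval $I$ and every $N$,
\begin{gather}
  \int_I\cM(A_h,B_h^*)^\nu\,d\lambda\le Ch^N,\label{eq:averaged}\\
  \HS{A_hR(\lambda+i\eps)B_h^*}\le C\eps^{-1}h^N\qquad(\lambda\in I,\ 0<\eps\le1).\label{eq:pointwise}
\end{gather}
\end{proposition}

\begin{proof}
By assumption $q\ne q'$, and either $q'\notin\cT_+$ or $q\notin\cT_-$. The operator $-R(\sigma)^*$ is the resolvent of $-L$ at $-\bar\sigma$. Passing from $L$ to $-L$ reverses the flow and replaces $\eta$ by $-\eta$, which does not affect Section~\ref{sec:localizers}. Taking adjoints if necessary, we may thus assume that $q'\notin\cT_+$.

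Write $\sigma=\lambda+i\eps$. We will find Hilbert--Schmidt operators $\cE_j$, depending on $h$ and $N$ but not on $\sigma$, such that for $\lambda\in I$ and $0<\eps\le1$,
\begin{equation}\label{eq:goal}
\begin{gathered}
  \HS{A_hR(\sigma)B_h^*}\le Ch^N+C\sum_j\HS{A_hR(\sigma)\cE_j},\\
  \sum_j\HS{\cE_j}^\nu\le Ch^{N\nu}.
\end{gathered}
\end{equation}
Since $N$ is arbitrary, \eqref{eq:averaged} then follows from Lemma~\ref{lem:maximal} and the subadditivity of $t\mapsto t^\nu$, and \eqref{eq:pointwise} follows from $\norm{R(\sigma)}\le\eps^{-1}$.

In each of the two cases below we choose compact neighborhoods $O$ of $q$ and $O'$ of $q'$. We take the symbols of $A_h$ and $B_h$ to be supported in their interiors. We also take a compactly supported semiclassical pseudodifferential operator $Q$, microsupported in $O'$, that is microlocally the identity near the support of the symbol of $B_h$. Then $\HS{(1-Q)B_h^*}=O(h^\infty)$.

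\emph{Case 1: $q'$ is not null.} Choose $O$ and $O'$ disjoint, with $g^{-1}(\xi,\xi)\ne0$ on $O'$. By ellipticity there are compactly supported operators $Q_0=Q,Q_1,Q_2,\dots$, of order zero and microsupported in $O'$, such that
\[
  F_l\coloneqq Q_l-h^2LQ_{l+1}=O(h^\infty).
\]
Iterating the identity $R(\sigma)Q_l=h^2(1+\sigma R(\sigma))Q_{l+1}+R(\sigma)F_l$ gives
\[
  R(\sigma)Q=\sum_{l<K}(h^2\sigma)^l\big(h^2Q_{l+1}+R(\sigma)F_l\big)+(h^2\sigma)^KR(\sigma)Q_K .
\]
Since $A_hQ_l=O(h^\infty)$, this proves \eqref{eq:goal} for large $K$, with finitely many terms and any $\nu$.

\emph{Case 2: $q'$ is null and escapes forward.} Let $v_0$ be its limiting velocity, and apply Section~\ref{sec:localizers} in the corresponding flat cone. Along the ray, both $x(s)/s$ and $\eta^{-1}\xi(s)$ tend to $v_0$. Hence $\Phi_{s_0}(q')\in\Omega_{s_0}$ for large $s_0$. We take $s_0$ so large that, in addition, Proposition~\ref{prop:leak} applies and the sets $s\overline B(v_0,6\kappa)$, $s\ge s_0$, miss a fixed neighborhood of the base point of $q$.

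The point $q$ is not on the forward ray from $q'$. We can therefore choose $O$, lying over that neighborhood, and $O'$ such that
\[
  \Phi_s(O')\cap O=\varnothing\quad(0\le s\le s_0),\qquad\Phi_{s_0}(O')\subset\Omega_{s_0}.
\]
Let $\Psi$ be a self-adjoint, compactly supported and compactly microlocalized operator that is microlocally the identity near $\bigcup_{0\le s\le s_0}\Phi_s(O')$, and let $H'=\Psi H\Psi$. Let $Z$ be as in Proposition~\ref{prop:leak}, with symbol equal to $1$ near $\Phi_{s_0}(O')$. Define
\[
  \Theta(s)=\begin{cases}\Psi e^{-isH'/h}Q,&0\le s<s_0,\\ J_sU(s)Z\,1_{\Gamma_R}\Theta(s_0-),&s\ge s_0.\end{cases}
\]
These operators are uniformly bounded on $L^2(M)$ and take values in $\CcI(M)$, which lies in the domain of $L$.

For $s\le s_0$, Egorov's theorem shows that $e^{-isH'/h}Q$ is microlocalized on the left to $\Phi_s(O')$. Consequently $A_h\Theta(s)=O(h^\infty)$ for $s<s_0$, and the jump $[\Theta]=\Theta(s_0)-\Theta(s_0-)$ is $O(h^\infty)$. For $s\ge s_0$ we have $A_h\Theta(s)=0$, by the choice of $s_0$. Set
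\[
  F(s)=\big(\partial_s+\tfrac ihH\big)\Theta(s),\qquad s\ne s_0 .
\]
Using Egorov's theorem for $s<s_0$, and \eqref{eq:error} and Proposition~\ref{prop:leak} for $s>s_0$, we obtain
\begin{equation}\label{eq:F}
  \norm{F(s)}\le C_Nh^N\ang s^{-1-\delta/2}\quad\text{for every }N.
\end{equation}

Let $\phi(s)=e^{ih\sigma s/2}$. Then $|\phi|\le1$, and $\phi$ decays exponentially. Since $H=h^2L/2$,
\[
  \frac d{ds}\big(\phi R(\sigma)\Theta\big)=\phi\,\big(R(\sigma)F-\tfrac{ih}2\Theta\big).
\]
Integration gives the exact formula
\begin{equation}\label{eq:resolvent}
  R(\sigma)\Psi Q=\frac{ih}2\int_0^\infty\phi\,\Theta\,ds-\phi(s_0)R(\sigma)[\Theta]-R(\sigma)\int_0^\infty\phi\,F\,ds .
\end{equation}
Compose it with $A_h$ on the left and $B_h^*$ on the right. The first term on the right side becomes $O(h^\infty)$ in Hilbert--Schmidt norm, uniformly in $\sigma$. We put
\[
  \cE_{-2}=(1-\Psi Q)B_h^*,\qquad\cE_{-1}=[\Theta]B_h^*,
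\]
and both have Hilbert--Schmidt norm $O(h^\infty)$.

The last integral in \eqref{eq:resolvent} depends on $\sigma$, so Lemma~\ref{lem:maximal} does not apply to it directly. For integers $j\ge0$ define
\[
  \cE_j\colon L^2\big([j,j+1];L^2(\RR^d)\big)\to L^2(M),\qquad\cE_jf=\int_j^{j+1}F(s)B_h^*f(s)\,ds .
\]
This operator is independent of $\sigma$, and
\[
  \HS{\cE_j}^2=\int_j^{j+1}\HS{F(s)B_h^*}^2\,ds .
\]
By \eqref{eq:F}, $\HS{\cE_j}\le C_Nh^N\ang j^{-1-\delta/2}$ for every $N$. The operator $\int_j^{j+1}\phi FB_h^*\,ds$ is the composition of $\cE_j$ with the contraction $f\mapsto\phi(\cdot)f$. Thus \eqref{eq:goal} holds for any $\nu<1$ with $\nu(1+\delta/2)>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hadamard}]
Let $q=(x_0,\xi_0)$ and $q'=(x_0',\xi_0')$ be as in Proposition~\ref{prop:scale}. By \eqref{eq:averaged}, for each $N$ the function
\[
  \sum_{j\ge1}j^N\cM(A_{1/j},B_{1/j}^*)^\nu
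\]
is locally integrable on $\RR$, and hence finite almost everywhere. So for almost every $\lambda$,
\begin{equation}\label{eq:rapid}
  \HS{A_{1/j}G_\lambda B_{1/j}^*}=O(j^{-\infty}).
\end{equation}
Let $K$ be the kernel of $G_\lambda$ multiplied by the spatial cutoffs of the two localizers. By Plancherel's theorem, the left side of \eqref{eq:rapid} controls the $L^2$ norm of $\widehat K(\xi,-\xi')$ on $j\mathcal{B}$, where $\mathcal{B}$ is a fixed ball about $(\xi_0,\xi_0')\ne0$. The sets $j\mathcal{B}$ cover a conic neighborhood of $(\xi_0,\xi_0')$, up to a bounded set. Hence $\WF'(G_\lambda)$ misses a neighborhood of $(q,q')$ that does not depend on $\lambda$. Countably many such neighborhoods cover the complement of the right side of \eqref{eq:WFbound}. This proves \eqref{eq:WFbound} for $\lambda$ outside a single null set.

If $L$ is non-trapping, then $\cT_\pm=0_M$, and so $\WF'(G_\lambda)\subset\cC$. For the reverse inclusion, the diagonal is contained in $\WF'(G_\lambda)$ because $(L-\lambda)G_\lambda=\id$. Let $q\in\cN$, and let $G'$ be the parametrix of \cite{DH} on a globally hyperbolic neighborhood of its base point. The operator $(L-\lambda)(G_\lambda-G')$ has a smooth kernel there. By propagation of singularities, $\WF'(G_\lambda-G')$ is invariant under the flow in the first variable. The orbit of $q$ is not periodic, so for small $s>0$ the point $(\Phi_{-s}(q),q)$ belongs to neither $\WF'(G_\lambda)$ nor $\WF'(G')$. Hence $(\Phi_s(q),q)\notin\WF'(G_\lambda-G')$. This point lies in $\WF'(G')$, and therefore in $\WF'(G_\lambda)$. Propagation of singularities extends the conclusion to all $s>0$.
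\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:simple}, the region $\theta|t|<|z|<\theta^{-1}|t|$ is a flat cone outside a ball, and every null line escapes through it. Theorems~\ref{thm:existence} and~\ref{thm:hadamard} give an inverse with wavefront relation $\cC$ for almost every $m$. Neither component of a point of $\cC$ is a zero covector. The extension to $\cE'$ and the bound on $\WF(\PVinv f)$ therefore follow from \cite[Theorem~8.2.13]{Ho}, and the two identities extend by continuity.
\end{proof}

Replacing $(g,V)$ by $(\ell^2g,\ell^{-2}V)$ divides $L$ by $\ell^2$. Theorem~\ref{thm:hadamard} can thus also be read as a statement about one fixed positive mass and almost every overall length scale $\ell$ of the background.

\section{Regularity at the radial sources}\label{sec:sources}

In \cite{BDGR} the Feynman inverse is selected by requiring extra decay at the sources of the Hamiltonian flow at infinity. On Minkowski space this excludes the oscillation $e^{-im\sqrt{t^2-|z|^2}}$, whose time frequency is negative in the future and positive in the past. We show that $G_\lambda$ satisfies this condition wherever the coefficients are symbols. We use the scattering calculus and the scattering wavefront set of Melrose \cite{Mel}. A point $(\omega_0,\xi_0)\in\mathbb{S}^{d-1}\times\RR^d$ at spacetime infinity is called \emph{incoming} if $\eta^{-1}\xi_0$ is a negative multiple of $\omega_0$.

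\begin{theorem}\label{thm:sources}
Let $\Gamma_R$ be a flat cone on which $k$ and the coefficients of $V$ are symbols of order $-\delta$. For almost every $\lambda$ and all $f\in\CcI(M)$, the distribution $G_\lambda f$ is tempered on $\Gamma_R$, and its scattering wavefront set contains no incoming point $(\omega_0,\xi_0)$ with $\omega_0\in\Gamma$.
\end{theorem}

The cone need not contain any null direction. For the potentials of \cite[Theorem~1.1]{BDGR}, the theorem applies to all directions except the two ends of the time axis.

\begin{proof}
Apply Lemma~\ref{lem:maximal} with $A=\ang D^{-d}\ang x^{-d}1_{\Gamma_R}$ and with $B=A_j^*$ from the proof of Theorem~\ref{thm:existence}. For $\lambda$ outside a null set that is independent of $f$, it shows that $1_{\Gamma_R}R(\lambda+i\eps)f$ converges in $\ang x^dH^{-d}$. Fix such a $\lambda$.

Let $\chi$ be a symbol of order zero, supported in $\Gamma_R$ and in a closed subcone of $\Gamma$, that equals $1$ near the point at infinity $\omega_0$. Let $u=\chi R(\sigma)f$ with $\sigma=\lambda+i\eps$. Extend the coefficients of $L$ from a neighborhood of $\supp\chi$ to symbols on $\RR^d$. Then $u$ and $(L-\sigma)u$ are bounded in $\ang x^dH^{-d-2}$ uniformly in $\eps$, and $(L-\sigma)u$ vanishes near $\omega_0$. For fixed $\eps>0$, the operator $L-\sigma$ is elliptic at spacetime infinity at all finite frequencies. So $u$ is microlocally Schwartz near $(\omega_0,\xi_0)$, on a neighborhood independent of $\eps$. We must make the bounds uniform.

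With $v=\eta^{-1}\xi$, set
\[
  \varrho=\Big|\frac x{|x|}+\frac v{|v|}\Big|^2+|\xi-\xi_0|^2+|x|^{-\delta/2},
\]
and work in $\{\varrho\le2\varrho_0\}$ with $\varrho_0$ small. Along the free flow, the first term is nondecreasing, the second is constant, and the third increases at a rate of at least $c|x|^{-1-\delta/2}$. The perturbation changes the derivative of $\varrho$ by $O(|x|^{-1-\delta})$. Hence the Hamilton vector field $H_l$ of the full Weyl symbol $l$ of $L$ satisfies $H_l\varrho\ge0$ and $H_l|x|\le-c<0$ on this set.

Choose nonincreasing cutoffs $\varphi_j$ that equal $1$ on $(-\infty,(2-2^{-j})\varrho_0]$, are supported in $(-\infty,(2-2^{-j-1})\varrho_0)$, and satisfy $|\varphi_j^{(r)}|\le C_r2^{jr}$. For $\ell>0$, let $Q_j$ and $S_j$ be the Weyl quantizations of $\varphi_j(\varrho)$ and $|x|^{\ell+1/2}\varphi_j(\varrho)$. Each estimate below involves finitely many symbol seminorms, so its constant is at most $C2^{Kj}$, with $C$ and $K$ independent of $j$ and $\eps$. We have
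\[
  \ang{i[L,S_j^2]u,u}=2\eps\norm{S_ju}^2+O(2^{Kj})\ge-C2^{Kj},
\]
while $H_l\big(|x|^{2\ell+1}\varphi_j(\varrho)^2\big)\le-c|x|^{2\ell}\varphi_j(\varrho)^2$. Writing $\norm\cdot_\ell=\norm{\ang x^\ell\,\cdot\,}_{L^2}$, we obtain from the sharp G\aa rding inequality
\[
  \norm{Q_ju}_\ell\le C2^{Kj}\big(\norm{Q_{j+1}u}_{\ell-1/2}+1\big).
\]
We also have $\norm{Q_{j+1}u}_{-d}\le C2^{Kj}$. By H\"older's inequality, the numbers $X_j=1+\norm{Q_ju}_\ell$ satisfy
\[
  X_j\le C2^{Kj}X_{j+1}^{1-\vartheta},\qquad\vartheta=\frac1{2(\ell+d)},
\]
after increasing $C$ and $K$. For fixed $\eps$ we know that $X_j\le C_\eps2^{Kj}$, so $(1-\vartheta)^j\log X_j\to0$. Iteration yields
\[
  \log X_0\le\sum_{j\ge0}(1-\vartheta)^j\log(C2^{Kj}),
\]
and this bound is independent of $\eps$. Letting $\eps\downarrow0$, we find that $Q_0\chi G_\lambda f\in\ang x^{-\ell}L^2$ for every $\ell$. Since $Q_0$ is elliptic at $(\omega_0,\xi_0)$, the theorem follows.
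\end{proof}

\section{The exceptional masses}\label{sec:exceptional}

\subsection{Criteria for a given mass}

Any limiting absorption principle with a H\"older estimate, however it is proved, implies the Hadamard condition.

\begin{proposition}\label{prop:rate}
Let $\lambda\in\RR$. Suppose that $G_\lambda$ exists and that for each $\chi\in\CcI(M)$ there are $\alpha>0$ and $N_0$ with
\[
  \norm{\chi(R(\lambda+i\eps)-G_\lambda)\chi}_{H^{N_0}\to H^{-N_0}}=O(\eps^\alpha).
\]
Then the conclusions of Theorem~\ref{thm:hadamard} hold at $\lambda$.
\end{proposition}

\begin{proof}
By \eqref{eq:pointwise} and the hypothesis,
\[
  \HS{A_hG_\lambda B_h^*}\le C\eps^\alpha h^{-K}+C_N\eps^{-1}h^N
\]
for a fixed $K$ and all $N$. Taking $\eps=h^{N/2}$ gives \eqref{eq:rapid}, and the rest of the proof of Theorem~\ref{thm:hadamard} is unchanged.
\end{proof}

\begin{corollary}\label{cor:led}
Let $V$ be as in Theorem~\ref{thm:main}, with $n=3$, and suppose that $|V|\le C\rho^2$, where $\rho=\ang z^{-1-\delta}$. The conclusions of that theorem hold for every $m>0$ for which the retarded propagator $G_\ret$ of $P_V$ satisfies the local energy decay estimate
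\[
  \norm{\rho\,G_\ret\,\rho}_{L^2(\RR^4)\to L^2(\RR^4)}<\infty .
\]
\end{corollary}

\begin{proof}
Write $V=\rho\beta\rho$ with $\beta$ real and bounded, and set $K(\sigma)=\rho(\square_\eta-\sigma)^{-1}\rho$. After a Fourier transform in $t$, this operator has kernel
\[
  -\frac{\rho(z)\,e^{i\sqrt{\tau^2-\sigma}\,|z-z'|}\,\rho(z')}{4\pi|z-z'|},\qquad\Im\sqrt{\tau^2-\sigma}\ge0 .
\]
The function $\rho(z)|z-z'|^{\alpha-1}\rho(z')$ is square integrable for small $\alpha\ge0$. Hence $K(\sigma)$ is H\"older continuous in operator norm on $\Im\sigma\ge0$. The resolvent identity reads $\rho R(\sigma)\rho\,(1-\beta K(\sigma))=K(\sigma)$. By Proposition~\ref{prop:rate}, it therefore suffices to invert $1-\beta K$, where $K=K(m^2+i0)$. We use conservation of charge, as in \cite{DS3}.

Let $T_\pm=1_{\pm D_t>0}\,(-i(K-K^*))^{1/2}$, and let $K_\ret$ be the free retarded propagator multiplied by $\rho$ on both sides. It equals $K$ for $\tau>0$ and $K^*$ for $\tau<0$, so
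\[
  K=K_\ret+iT_-^2,\qquad K_\ret-K_\ret^*=i(T_+^2-T_-^2).
\]
By Duhamel's formula and the hypothesis, $1-\beta K_\ret$ has the bounded inverse $1+\beta\rho G_\ret\rho$. The operator $B=(1-\beta K_\ret)^{-1}\beta$ satisfies
\[
  B-B^*=iB^*(T_+^2-T_-^2)B=iB(T_+^2-T_-^2)B^* .
\]
Now $1-\beta K=(1-\beta K_\ret)(1-iBT_-^2)$, and this is invertible if and only if $S=1-iT_-BT_-$ is. The last display gives
\[
  S^*S=1+T_-B^*T_+^2BT_-\ge1,\qquad SS^*=1+T_-BT_+^2B^*T_-\ge1 .
\]
Thus $S$ is invertible.
\end{proof}

\subsection{Two counterexamples}

The first example shows that ``almost every'' cannot be replaced by ``every'' in Theorem~\ref{thm:main}. We do not know how large the exceptional null set can be.

\begin{proposition}\label{prop:eigenvalue}
For each $m>0$ there is a real $V\in C_b^\infty(\RR^{1+3})$, supported in $|z|\le2$, such that $(P_V-i\eps)^{-1}$ has no distributional limit as $\eps\downarrow0$.
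\end{proposition}

\begin{proof}
Let $r=|z|$, and let $\chi\in\CcI((-m,m))$ be real and even with $\chi(0)=1$. For small $\vartheta>0$ set
\[
  a(t)=\ang{\vartheta t}^{-2},\qquad u_1=r^{-1}e^{-r\sqrt{m^2-D_t^2}}\,\chi(D_t)\,a .
\]The function $u_1$ is real, solves $(\square_\eta-m^2)u_1=0$ for $r>0$, and is square integrable on $r\ge1$. For $1\le r\le2$ it is the convolution of $a$ with a Schwartz function depending smoothly on $r$. Since $|a(t-t')-a(t)|\le C\vartheta\ang{t'}^3a(t)$, in this region
\[
  u_1=a(t)\big(r^{-1}e^{-mr}+O(\vartheta)\big),
\]
and all derivatives of $u_1$ are $O(a(t))$.

Take a smooth $\phi(r)$ with values in $[0,1]$, equal to $1$ near $r\le1$ and to $0$ near $r\ge2$, and let $u=\phi a+(1-\phi)u_1$. For small $\vartheta$, the function $u$ is positive and comparable to $a$ on $r\le2$. Define $V=(\square_\eta-m^2)u/u$ there, and $V=0$ elsewhere. Then $V\in C_b^\infty$, $u\in L^2(\RR^4)$ and $P_Vu=0$. By essential self-adjointness, $u$ is an eigenfunction. Hence $-i\eps(P_V-i\eps)^{-1}$ converges strongly to a nonzero projection, and $(P_V-i\eps)^{-1}$ diverges.
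\end{proof}

The second example shows that the escape hypothesis cannot be omitted from Theorem~\ref{thm:hadamard}, even on a flat, complete, globally hyperbolic spacetime with a potential that tends to zero.

\begin{proposition}\label{prop:cylinder}
On the flat cylinder $\RR_t\times\mathbb{S}^1$ there is a real potential $V(t)$, tending to zero with all its derivatives, for which $G_\lambda$ violates the Hadamard condition for almost every $\lambda$.
\end{proposition}

\begin{proof}
Let $0\ne\phi\in\CcI(\RR)$ be nonnegative, and let $a_j\downarrow0$ with $\sum a_j^2=\infty$. If $t_j\to\infty$ sufficiently fast, then $D_t^2+\sum_ja_j\phi(t-t_j)$ on the half-line has no absolutely continuous spectrum \cite{Pearson,KLS}. Let $-V$ be the even extension of this potential. Decoupling at $t=0$ changes the resolvent by an operator of finite rank, so $D_t^2-V$ has no absolutely continuous spectrum on the line. The same is then true of
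\[
  L=\bigoplus_{j\in\mathbb{Z}}\,(D_t^2-V-j^2).
\]
For almost every $\lambda$ we therefore have $\Im\ang{G_\lambda f,f}=0$ for all $f$ in a countable dense subset of $\CcI$, and hence $G_\lambda=G_\lambda^*$. So $\WF'(G_\lambda)$ is invariant under exchange of the two factors. The set $\cC$ is not, because $t$ is strictly monotone along null geodesics.
\end{proof}

\end{document}
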